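\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\Bb}{{\mathbf B}}
\newcommand{\Dg}{{\mathcal D}}
\newcommand{\Hg}{{\mathcal H}}
\newcommand{\Mg}{{\mathcal M}}
\newcommand{\Ng}{{\mathcal N}}
\newcommand{\Rg}{{\mathcal R}}
\newcommand{\lam}{\lambda}
\newcommand{\lap}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{{\la x\ra}}
\newcommand{\ay}{{\la y\ra}}

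\begin{document}
\allowdisplaybreaks

\title[Wave operators for $\lap^2+V$ on $\R^2$]
{A short proof of the $L^p$-boundedness of wave operators for fourth order
Schr\"odinger operators on $\R^2$.\\ Regular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A40, Secondary 81Q10}
\keywords{$L^p$-spaces, wave operators, fourth order Schr\"odinger operators}

\begin{abstract}
We give a short proof of the theorem of Galtbayar and Yajima that the wave
operators for $H=\lap^2+V(x)$ on $\R^2$ are bounded in $L^p(\R^2)$,
$1<p<\infty$, when $H$ is regular at zero and has no positive eigenvalues.
Their hypotheses $\ax^{10+\ep}V\in L^1$ and $\ax^3V\in L^{4/3}$ are replaced
by the single weaker one $\ax^{4+\ep}V\in L^1$. One factorization of the
inverse of the Birman--Schwinger operator, valid at all energies, reduces the
theorem to the boundedness of the Hilbert and Riesz transforms. No asymptotic
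expansion of that inverse, no Born series and no estimates of oscillatory
integrals are needed.
\end{abstract}

\maketitle

\section{Introduction, Theorems}

Let $V\in L^1(\R^2)$ be real valued and let
\[
H_0=\lap^2,\qquad H=\lap^2+V(x),\qquad x\in\R^2 .
\]
More precisely, $H$ is the self-adjoint operator in $L^2=L^2(\R^2)$ associated
with the form $\int(|\lap u|^2+V|u|^2)dx$ on the Sobolev space $H^2(\R^2)$.
The form is closed and semibounded because
$\|u\|_\infty\le\sigma\|\lap u\|_2+C_\sigma\|u\|_2$ for every $\sigma>0$.
The wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are complete (see Proposition~\ref{prop:stat}). Hence, if
$P_{ac}(H)$ is the projection onto the absolutely continuous subspace of $H$
and $f$ is a Borel function,
\begin{equation}\label{eq:inter}
f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*,\qquad f(H_0)=W_\pm^*f(H)P_{ac}(H)W_\pm .
\end{equation}
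Thus $L^p$-bounds for $W_\pm$ allow one to pass estimates between
$f(H)P_{ac}(H)$ and the Fourier multiplier $f(H_0)$.

For $-\lap+V$ on $\R^d$ such bounds go back to Yajima \cite{Y95} for $d\ge3$.
We refer to \cite{We} for $d=1$, to \cite{Y99,Y22} for $d=2$ and to
\cite{Be,BS} for structure formulas when $d=3$. For $\lap^2+V$ they were
obtained in \cite{GG} for $d=3$, in \cite{EG} for $d\ge5$, in \cite{MWY} for
$d=1$ and in \cite{GY4} for $d=4$. When $d=2$ the result depends on the space
\[
\Ng_\infty(H)=\{\ph\colon \ax^{-1}\ph\in L^\infty(\R^2),\ \lap^2\ph+V\ph=0\},
\]
where $\ax=(1+|x|^2)^{1/2}$ and the equation holds in the sense of
distributions. We adopt the terminology of \cite{GY}.

\begin{definition}
$H$ is \emph{regular at zero} if $\Ng_\infty(H)=\{0\}$. A \emph{good operator}
(GOP) is one which is bounded in $L^p(\R^2)$ for every $1<p<\infty$.
\end{definition}

The main theorem of Galtbayar and Yajima \cite[Theorem 1.6]{GY} states that
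$W_\pm$ are GOPs if $\ax^3V\in L^{4/3}$, $\ax^{10+\ep}V\in L^1$, and $H$ is
regular at zero and has no positive eigenvalues. Cheng, Soffer, Wu and Yao
\cite{CSWY} have since treated $(-\lap)^m+V$ in all even dimensions $d\le4m$
and for all types of zero energy singularities, by means of threshold
expansions of the resolvent. In the present case they assume
$|V(x)|\le C\ax^{-\beta}$ with $\beta>12$. We prove the following theorem,
which contains the main theorem of \cite{GY}.

\begin{theorem}\label{th:main}
Let $V$ be real valued and $\ax^{4+\ep}V\in L^1(\R^2)$ for some $\ep>0$.
If $H$ is regular at zero and has no positive eigenvalues, then $W_\pm$ are
GOPs.
\end{theorem}

By duality $W_\pm^*$ are then GOPs too, and \eqref{eq:inter} gives:

\begin{corollary}
Under the same conditions and for $1<p,q<\infty$, the norms of
$f(H)P_{ac}(H)$ and $f(H_0)$ as operators from $L^q$ to $L^p$ are comparable,
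with constants independent of the Borel function $f$.
\end{corollary}

We assume the conditions of Theorem~\ref{th:main} from now on. Complex
conjugation transforms $W_-$ into $W_+$, so it is enough to consider $W_-$.
Let $v=|V|^{1/2}$, and let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. Functions
are identified with the corresponding multiplication operators. We have
\begin{equation}\label{eq:decay}
\ax^{2+\delta}v\in L^2,\qquad \delta:=\min(\ep/2,1).
\end{equation}
Also $v\ne0$, since otherwise $1\in\Ng_\infty(H)$. Let $P$ be the orthogonal
projection onto $\C v$, and put
\[
Q=1-P,\qquad E(\lam)=\lam P+Q,\qquad \vt=\lam\,d/d\lam .
\]
We use $\vt$ in the same sense for functions of any positive variable.
The bracket $\la f,g\ra=\int fg\,dx$ is \emph{bilinear}. Since $v$ is real,
$P$ and $Q$ are symmetric with respect to it. We write $\Bb(L^2)$ for the
bounded operators and $\Hg_2$ for the Hilbert--Schmidt operators on $L^2$,
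and $\Sb$ for the unit circle. Further,
\[
e_\eta(x)=e^{ix\eta},\qquad \tau_au(x)=u(x-a),\qquad
\hat u(\eta)=\frac1{2\pi}\int e^{-ix\eta}u(x)dx ,
\]
$m(D)$ is the Fourier multiplier with symbol $m$, and
$\Dg_*=\{u\colon \hat u\in C_0^\infty(\R^2\setminus\{0\})\}$. This space is
dense in $L^2\cap L^p$ for $1<p<\infty$, so it suffices to prove
$L^p$-estimates on $\Dg_*$.

As usual, $W_-$ is expressed through the inverse of
$\Mg(\lam)=U+v(H_0-\lam^4-i0)^{-1}v$. In \cite{GY} high energies are handled
by the Born series and Peral's theorem. At low energies $\Mg(\lam)^{-1}$ is
expanded by the Jensen--Nenciu and Feshbach formulas, the terms are treated
one by one, and the last of them requires a long analysis of an oscillatory
kernel. We replace all of this by the factorization
\begin{equation}\label{eq:factor}
\Mg(\lam)^{-1}=E(\lam)B(\lam)E(\lam),\qquad 0<\lam<\infty ,
\end{equation}
in which $B(\lam)$ varies slowly as a function of $\log\lam$. Slow variation
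is preserved under inversion, so $B(\lam)$ never has to be computed. Each
factor $E(\lam)$ supplies either one power of $\lam$ or one derivative, with
no remainder, and the two factors exactly compensate for the $\lam^{-2}$ in
the free resolvent. What is left is a superposition of translates of three
dilation invariant operators, and these are controlled by the Hilbert
transform. The separate high energy results \cite[Theorems 1.4, 1.5]{GY},
which have other hypotheses, are neither used nor reproved.

Several ingredients are borrowed. Superposing translates of a model operator,
relating that operator to the Hilbert transform in the variable $|x|^2$,
combining $Qv=0$ with Taylor's formula, and removing the dependence on $\lam$
by two integrations by parts are all devices of \cite{Y22,GY4,GY}.
Multiplying $\Mg(\lam)$ on both sides by weighted projections is the method of
Cheng, Huang, Huang and Zheng \cite{CHHZ}. Low energy block forms of
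$\Mg(\lam)^{-1}$ closely related to \eqref{eq:factor} appear in
\cite{CCWY,WY}, where they are used for time decay. Inverting at all energies
within one algebra is in the spirit of \cite{Be,BS}. Lemma~\ref{lm:invert}
follows Agmon's argument \cite{Ag}, and Lemma~\ref{lm:zero} is one half of a
criterion of Li, Soffer and Yao \cite{LSY}, also proved in \cite{GY}. What we
add is Proposition~\ref{prop:GPR} and the observation that it applies to the
whole of $\Mg(\lam)^{-1}$. No result of these papers is assumed. Apart from
basic functional analysis, we quote only classical formulas for Bessel
functions, the Kuroda--Birman theorem, and the $L^p$-boundedness of the
Hilbert and Riesz transforms for $1<p<\infty$ (see \cite{SW}).

In \S2 we derive the stationary formula for $W_-$ and show that functions of
the form \eqref{eq:factor} produce GOPs. In \S3 we rescale $\Mg(\lam)$ so that
it remains invertible at $\lam=0$. The theorem follows in \S4.

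\section{Preliminaries}

\subsection{The free resolvent}
Let $R_0(\zeta)=(H_0-\zeta)^{-1}$ and $R(\zeta)=(H-\zeta)^{-1}$. For $z$ in
the sector $\Sigma=\{z\ne0\colon 0\le\arg z\le\pi/8\}$ define
\[
\Phi(z)=\frac i8\big(H_0^{(1)}(z)-H_0^{(1)}(iz)\big),\qquad
\Rg(z,x)=z^{-2}\Phi(z|x|),
\]
where $H^{(1)}_0$ is the Hankel function. If $\arg z>0$, then
\[
R_0(z^4)=\frac1{2z^2}\big((-\lap-z^2)^{-1}-(-\lap+z^2)^{-1}\big)
\]
is the convolution with $\Rg(z,\cdot)$, because $(-\lap-z^2)^{-1}$ has the
kernel $\frac i4H_0^{(1)}(z|x-y|)$ when $\operatorname{Im}z>0$.

We recall from \cite[\S\S10.8, 10.17]{DLMF} that
\[
H_0^{(1)}(z)=\Big(1+\frac{2i}\pi\big(\log\frac z2+\gamma\big)\Big)J_0(z)
+\frac{iz^2}{2\pi}+z^4f_0(z),
\]
where $\gamma$ is Euler's constant and $J_0(z)=1-z^2/4+\cdots$ and $f_0$ are
entire. Moreover $H_0^{(1)}$ and its derivatives are $O(|z|^{-1/2})$ as
$z\to\infty$ with $\operatorname{Im}z\ge0$. The series gives
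\begin{equation}\label{eq:Phi}
\Phi(z)=\frac i8+\frac{z^2}{8\pi}(\log z+c)+\Psi(z),\quad
\Psi(z)=z^4\big(f_1(z)+f_2(z)\log z\big),
\end{equation}
with a constant $c\in\C$ and entire functions $f_1,f_2$.

\begin{lemma}\label{lm:free}
The function $\Phi$ is bounded and continuous on $\Sigma\cup\{0\}$, and
$F(x):=\Phi(|x|)$ is of class $C^1$ on $\R^2$ with bounded gradient.
For $r>0$ and $k=0,1,2$,
\begin{equation}\label{eq:free}
|\vt^k\Phi(r)|\le C\la r\ra^{3/2},\qquad |\vt^k\Psi(r)|\le Cr^{2+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
For arguments of modulus at most $1$ all statements follow from
\eqref{eq:Phi}. For $|z|\ge1$ we have $|\Phi^{(k)}(z)|\le C|z|^{-1/2}$, which
gives the statements on $\Phi$ and $F$. The first equation of \eqref{eq:Phi}
then gives $|\vt^k\Psi(r)|\le Cr^2(1+\log r)$ for $r\ge1$.
\end{proof}

\subsection{Stationary representation formula}
For $z\in\Sigma$ let
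\[
\Mg(z)f=Uf+v\,\big(\Rg(z,\cdot)*(vf)\big).
\]
By Lemma~\ref{lm:free}, $\Mg(z)-U$ is a continuous $\Hg_2$-valued function on
$\Sigma$.

Functions in $H^2$ are bounded and continuous, so $L^1\subset H^{-2}$.
Since $H^2$ is the form domain, $H$ extends to the bounded map
$\lap^2+V\colon H^2\to H^{-2}$. Likewise $e^{itH}$ extends to a bounded
strongly continuous group on $H^{-2}$, and $R(\zeta)$, $\zeta\notin\R$, to a
bounded map $H^{-2}\to H^2$.

\begin{lemma}\label{lm:invert}
$\Mg(z)$ is invertible in $\Bb(L^2)$ for all $z\in\Sigma$. If $\arg z>0$, then
\begin{equation}\label{eq:res}
R(z^4)V\phi=R_0(z^4)v\Mg(z)^{-1}v\phi,\qquad \phi\in L^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $U^2=1$, the Fredholm alternative reduces invertibility to injectivity.
Let $\Mg(z)f=0$, $h=vf$ and $\ph=\Rg(z,\cdot)*h$. Then $\ax h\in L^1$,
$f=-Uv\ph$ and $h=-V\ph$. We claim that
\begin{equation}\label{eq:claim}
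\ph\in H^2,\qquad(\lap^2-z^4)\ph=h .
\end{equation}
This is clear if $\arg z>0$. Let $z=\lam>0$. As $iH_0^{(1)}(ir)$ is real for
$r>0$, we have
$\operatorname{Im}F(x)=\frac18J_0(|x|)=\frac1{16\pi}\int_\Sb e^{ix\omega}d\omega$.
Therefore
\[
0=\operatorname{Im}\la\bar f,\Mg(\lam)f\ra
=\frac\pi{4\lam^2}\int_\Sb|\hat h(\lam\omega)|^2d\omega .
\]
Thus the bounded $C^1$ function $\hat h$ vanishes on the circle $|\xi|=\lam$,
and $|\hat h(\xi)/(|\xi|^4-\lam^4-i\sigma)|\le C\la\xi\ra^{-4}$ uniformly in
$\sigma>0$. Letting $\sigma\to0$, we get $\hat\ph=\hat h/(|\xi|^4-\lam^4)$
and hence \eqref{eq:claim}. Now \eqref{eq:claim} says that $H\ph=z^4\ph$.
Since $z^4$ is either non-real or positive, $\ph=0$, and so $f=0$.

To prove \eqref{eq:res}, let $f=\Mg(z)^{-1}v\phi$ and $w=R_0(z^4)vf\in H^2$.
Multiplying $Uf+vw=v\phi$ by $Uv$, we obtain $V\phi=vf+Vw=(H-z^4)w$.
\end{proof}

For a continuous function $T\colon(0,\infty)\to\Bb(L^2)$ and $u\in\Dg_*$ we set
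\begin{equation}\label{eq:Omega}
\Omega(T)u(x)=\frac1{2\pi}\int_{\R^2}
\big\la v\Rg(|\eta|,x-\cdot),\,T(|\eta|)ve_\eta\big\ra\,\hat u(\eta)d\eta .
\end{equation}

\begin{proposition}\label{prop:stat}
The wave operators exist and are complete, and
\[
W_-u=u-\Omega(\Mg^{-1})u,\qquad u\in\Dg_* .
\]
\end{proposition}

\begin{proof}
The Kuroda--Birman theorem \cite[Theorem XI.9]{RS} asserts existence and
completeness whenever $R(i)-R_0(i)$ is of trace class. By \eqref{eq:res} this
difference equals $-R_0(i)v\Mg(e^{i\pi/8})^{-1}vR_0(i)$. It is of trace class
because $R_0(i)v$ and $vR_0(i)$ belong to $\Hg_2$.

Let $u\in\Dg_*$ and $w(t)=e^{-itH}e^{itH_0}u$. In $H^{-2}$ we have
\[
w'(t)=-ie^{-itH}Ve^{itH_0}u
=\frac{-i}{2\pi}\int e^{-it(H-|\eta|^4)}Ve_\eta\,\hat u(\eta)d\eta .
\]
Integration by parts and Fubini's theorem give, for $\sigma>0$,
\[
\sigma\int_0^\infty e^{-\sigma t}w(t)dt
=u-\frac1{2\pi}\int R(|\eta|^4+i\sigma)Ve_\eta\,\hat u(\eta)d\eta .
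\]
The left side tends to $W_-u$ in $L^2$ as $\sigma\to0$. On the right,
\eqref{eq:res} with $z=(|\eta|^4+i\sigma)^{1/4}\in\Sigma$ shows that
\[
(R(z^4)Ve_\eta)(x)=\la v\Rg(z,x-\cdot),\Mg(z)^{-1}ve_\eta\ra .
\]
For each $x$ the last expression is continuous in
$(z,\eta)\in\Sigma\times\R^2$. Hence the right side converges pointwise to
$u-\Omega(\Mg^{-1})u$.
\end{proof}

\subsection{Three good operators}
Let $F_0=F$ and $m_0=1$. For $j=1,2$ let $F_j=-\pa_jF$ and
$m_j(\eta)=i\eta_j/|\eta|$, so that $m_j(D)$ is a Riesz transform. Define
\[
K_ju(x)=\frac1{2\pi}\int_{\R^2}F_j(|\eta|x)\hat u(\eta)d\eta,
\qquad u\in\Dg_*,\quad j=0,1,2 .
\]

\begin{lemma}\label{lm:K}
$K_0$, $K_1$ and $K_2$ are GOPs.
\end{lemma}

\begin{proof}
Define $L_j$ in the same way, with $F_j(|x|\eta)$ in place of $F_j(|\eta|x)$.
Since $F$ is radial and $F_j(x)=-\Phi'(|x|)x_j/|x|$ for $j=1,2$, we have
\[
K_0=L_0,\qquad K_j=-i\frac{x_j}{|x|}\sum_{k=1}^2L_km_k(D)\quad(j=1,2).
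\]
It therefore suffices to bound $L_j$.

As $\sigma\downarrow0$, the convolution kernel of $R_0(1+i\sigma)$ tends to $F$
boundedly, hence as a tempered distribution. Put $p_0=1$ and
$p_j(\xi)=-i\xi_j$ for $j=1,2$. For $x\ne0$, Fourier inversion and the
substitution $\xi=\sqrt s\,\omega$ yield
\[
L_ju(x)=\frac1{4\pi^2}\int_{\R^2}\frac{p_j(\xi)u(|x|\xi)}{|\xi|^4-1-i0}d\xi
=\frac1{8\pi^2}\int_0^\infty\frac{s^\alpha g(ts)}{s^2-1-i0}ds .
\]
Here $t=|x|^2$, $\alpha=0$ if $j=0$ and $\alpha=1/2$ otherwise, and
\[
g(s)=\int_\Sb p_j(\omega)u(\sqrt s\,\omega)d\omega .
\]
The function $g$ is smooth on $(0,\infty)$, and
$\|g\|_{L^p(0,\infty)}\le C\|u\|_p$ by H\"older's inequality. As $s^\alpha$
lies between $1$ and $s$,
\[
\Big|\frac{s^\alpha}{s^2-1}-\frac1{2(s-1)}\Big|
=\frac{|2s^\alpha-s-1|}{2|s^2-1|}\le\frac1{2(s+1)} .
\]
The Sokhotski--Plemelj formula now gives
\[
16\pi^2|L_ju(x)|\le\pi|g(t)|
+\Big|\,\mathrm{p.v.}\!\int_0^\infty\frac{g(s)}{s-t}ds\Big|
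+\int_0^\infty\frac{|g(ts)|}{1+s}ds .
\]
Each term on the right has norm at most $C_p\|g\|_{L^p(0,\infty)}$ in
$L^p((0,\infty),dt)$. For the second this is the boundedness of the Hilbert
transform. For the third it follows from Minkowski's inequality and
$\int_0^\infty s^{-1/p}(1+s)^{-1}ds<\infty$. Since $dx=\pi\,dt$ on radial
functions, the lemma follows.
\end{proof}

\subsection{Good producers}
Adapting a term of \cite{GY}, we call $T(\lam)$ a \emph{good producer} (GPR)
if $\Omega(T)$ is a GOP.

\begin{definition}
A function $B\colon(0,\infty)\to\Bb(L^2)$ is \emph{tame} if $B(\lam)-B(1)$ is
an $\Hg_2$-valued function of class $C^2$ and
\begin{equation}\label{eq:tame}
\|\vt B(\lam)\|_{\Hg_2}+\|\vt^2B(\lam)\|_{\Hg_2}\le C\la\log\lam\ra^{-3/2},
\qquad \lam>0 .
\end{equation}
\end{definition}

The right side of \eqref{eq:tame} is integrable with respect to $d\lam/\lam$.
Hence a tame function extends to a norm continuous function on $[0,\infty]$,
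and any two of its values differ by an element of $\Hg_2$.

\begin{lemma}\label{lm:tame}
Products of tame functions are tame. If $A$ is tame and $A(\lam)$ is
invertible for all $0\le\lam\le\infty$, then $A^{-1}$ is tame.
\end{lemma}

\begin{proof}
Tame functions are bounded in $\Bb(L^2)$, and so is $A^{-1}$ because
$[0,\infty]$ is compact. Since $\Hg_2$ is an ideal, the statements follow from
Leibniz' rule and $\vt(A^{-1})=-A^{-1}(\vt A)A^{-1}$.
\end{proof}

\begin{proposition}\label{prop:GPR}
If $B$ is tame and $B(\infty)-U\in\Hg_2$, then $E(\lam)B(\lam)E(\lam)$ is
a GPR.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first consider a constant operator $B=\beta U+N$, where
$\beta\in\C$ and $N\in\Hg_2$, and prove that
\begin{equation}\label{eq:const}
\|\Omega(EBE)u\|_p\le C_p(|\beta|+\|N\|_{\Hg_2})\|u\|_p,\qquad u\in\Dg_* .
\end{equation}
Let $\phi\in C^1(\R^2)$ be bounded with bounded gradient. Since $Qv=0$, we have
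$E(\lam)(v\phi)=\lam P(v\phi)+Q\big(v(\phi-\phi(0))\big)$. By the fundamental
theorem of calculus this can be written as
\begin{equation}\label{eq:taylor}
E(\lam)(v\phi)=\sum_{k=0}^2\int
Q_k\big(v_k\,(\pa_k\phi)(s\,\cdot)\big)\,d\nu_k(s).
\end{equation}
Here $Q_0=P$, $v_0=v$, $\pa_0\phi:=\lam\phi$, and $\nu_0$ is the unit mass at
$s=1$. For $k=1,2$, $Q_k=Q$, $v_k=x_kv$, and $\nu_k$ is Lebesgue measure on
$[0,1]$.

As $P$ has rank one, $Q_jBQ_k=\beta'U+N'$ with
$|\beta'|+\|N'\|_{\Hg_2}\le C(|\beta|+\|N\|_{\Hg_2})$. Hence, for bounded
continuous $\psi$ and $\phi$,
\begin{equation}\label{eq:measure}
\la v_j\psi,Q_jBQ_k(v_k\phi)\ra=\iint\psi(y)\phi(w)\,d\mu_{jk}(y,w),
\end{equation}
where $\mu_{jk}$ is the sum of $v_j(y)N'(y,w)v_k(w)\,dy\,dw$ and the measure
$\beta'(Uv_jv_k)(y)\,dy$ on the diagonal $y=w$. Since $v_j,v_k\in L^2$,
Schwarz' inequality bounds the total variation of $\mu_{jk}$ by
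$C(|\beta|+\|N\|_{\Hg_2})$.

Now let $\lam=|\eta|$, $\psi(y)=\Rg(\lam,x-y)=\lam^{-2}F(\lam(x-y))$ and
$\phi=e_\eta$. For $j,k=0,1,2$,
\[
\pa_j\psi(y)=\lam^{-1}F_j(\lam(x-y)),\qquad
\pa_k\phi=\lam\,m_k(\eta)e_\eta .
\]
The powers of $\lam$ cancel. By \eqref{eq:taylor} and \eqref{eq:measure}, the
bracket $\la E(\lam)(v\psi),BE(\lam)(v\phi)\ra$ in \eqref{eq:Omega} equals
\[
\sum_{j,k=0}^2\int F_j(|\eta|(x-sy))\,m_k(\eta)e^{itw\eta}\,
d\mu_{jk}(y,w)\,d\nu_j(s)\,d\nu_k(t).
\]
The integrand is bounded, so we may integrate against $\hat u(\eta)$ first.
This gives
\[
\Omega(EBE)u=\sum_{j,k=0}^2\int\tau_{sy}K_jm_k(D)\tau_{-tw}u\;
d\mu_{jk}(y,w)\,d\nu_j(s)\,d\nu_k(t).
\]
Translations and $m_k(D)$ preserve $\Dg_*$. Thus \eqref{eq:const} follows from
Lemma~\ref{lm:K} and Minkowski's inequality.

\smallskip
\textbf{Step 2.} Let $B$ be as in the proposition and put
$N(\rho)=\frac12\vt^2B(\rho)-\vt B(\rho)$. Then
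$\int_0^\infty\|N(\rho)\|_{\Hg_2}d\rho/\rho<\infty$ and
\[
\Big(1-\frac{\lam^2}{\rho^2}\Big)N(\rho)
=\rho\frac d{d\rho}
\Big\{\frac12\Big(1-\frac{\lam^2}{\rho^2}\Big)\vt B(\rho)-B(\rho)\Big\}.
\]
Integrating over $\rho>\lam$, we get
\[
B(\lam)=B(\infty)+\int_0^\infty\Big(1-\frac{\lam^2}{\rho^2}\Big)_+N(\rho)
\frac{d\rho}\rho .
\]
By \cite[Ch.~IV, Theorem 4.15]{SW},
\[
(1-|\eta|^2)_+=\int_{\R^2}e^{-iy\eta}\kappa(y)dy,\qquad
\kappa(y)=\frac{J_2(|y|)}{\pi|y|^2}=O(\ay^{-5/2}),
\]
and so $\kappa\in L^1(\R^2)$. We insert these two formulas in
\eqref{eq:Omega}. The resulting integral converges absolutely because
$\hat u\in C_0^\infty(\R^2\setminus\{0\})$, and we obtain
\[
\Omega(EBE)u=\Omega(EB(\infty)E)u+\int_0^\infty\!\!\int_{\R^2}
\kappa(y)\,\Omega(EN(\rho)E)\tau_{y/\rho}u\;dy\frac{d\rho}\rho .
\]
The operators $B(\infty)$ and $N(\rho)$ do not depend on $\lam$. Hence
\eqref{eq:const} and Minkowski's inequality complete the proof.
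\end{proof}

\section{Threshold behaviour of $\Mg(\lam)$}

\subsection{Regularity at zero}
Let $S_0$ be the orthogonal projection onto $\{v,x_1v,x_2v\}^\perp$ and let
$S_1=Q-S_0$. Then $1=P+S_1+S_0$ is an orthogonal decomposition, and $S_1L^2$
is spanned by $\ph_j=Q(x_jv)$, $j=1,2$. Let
\[
G(x)=\frac1{8\pi}|x|^2\log|x|,\qquad T_0f=Uf+v\,\big(G*(vf)\big).
\]
The function $G$ is a fundamental solution of $\lap^2$, and $T_0-U\in\Hg_2$
by \eqref{eq:decay}.

\begin{lemma}\label{lm:zero}
$S_0T_0S_0$ is injective on $S_0L^2$.
\end{lemma}

\begin{proof}
Let $f\in S_0L^2$ and $S_0T_0f=0$. Then $T_0f=v\ell$ for a polynomial $\ell$
of degree at most one. Put $h=vf$ and $\ph=G*h-\ell$. We have $f=-Uv\ph$, and
hence $\lap^2\ph=h=-V\ph$.

By \eqref{eq:decay}, $\ay^{2+\delta}h\in L^1$. The moments of $h$ of order
$0$ and $1$ vanish, so
\[
G*h(x)=\int\big\{G(x-y)-G(x)+y\cdot\nabla G(x)\big\}h(y)dy .
\]
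If $|x|\ge2\ay$, Taylor's formula bounds the expression in braces by
$C|y|^2\log|x|$. If $|x|\le2\ay$, each of its three terms is
$O(\ay^{2+\delta})$. Thus $|G*h(x)|\le C\log(2+|x|)$. It follows that
$\ph\in\Ng_\infty(H)=\{0\}$, and $f=0$.
\end{proof}

\subsection{Rescaling}
Fix smooth positive functions $a$ and $b$ on $(0,\infty)$ such that
\[
a(\lam)=\lam,\ \ b(\lam)=|\log\lam|^{-1/2}\quad(\lam\le\tfrac12),\qquad
a(\lam)=b(\lam)=1\quad(\lam\ge1).
\]
For $\lam\le\frac12$ we have $\vt b=\frac12b^3$ and $\vt^2b=\frac34b^5$.
This is the reason for the exponent in \eqref{eq:tame}. Define
\[
\Lambda(\lam)=a(\lam)P+b(\lam)S_1+S_0,\qquad
A(\lam)=\Lambda(\lam)\Mg(\lam)\Lambda(\lam).
\]

\begin{proposition}\label{prop:A}
$A$ is tame, $A(\infty)=U$, and $A(\lam)$ is invertible for all
$0\le\lam\le\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:free}, for $k=0,1,2$,
\[
|\vt^k\Rg(\lam,x-y)|\le C\lam^{-2}\la\lam\ra^{3/2}\ax^{3/2}\ay^{3/2}.
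\]
By dominated convergence, $\Mg(\lam)-U$ is an $\Hg_2$-valued function of class
$C^2$. So is $A(\lam)-U$, since $P$ and $S_1$ have finite rank. For $\lam\ge1$
we have $A=\Mg$, and therefore $\|\vt^k(A(\lam)-U)\|_{\Hg_2}\le C\lam^{-1/2}$.
This gives \eqref{eq:tame} for $\lam\ge\frac12$ and shows that $A(\infty)=U$.

Let $\lam\le\frac12$. By \eqref{eq:Phi},
\[
\Mg(\lam)=\frac{i\|V\|_1}{8\lam^2}P+(\log\lam+c)X+T_0+Y(\lam),
\]
where $X$ and $Y(\lam)$ have the kernels
\[
\frac1{8\pi}v(x)|x-y|^2v(y)\quad\text{and}\quad
\lam^{-2}v(x)\Psi(\lam|x-y|)v(y).
\]
By \eqref{eq:decay} and \eqref{eq:free}, $X\in\Hg_2$ and
$\|\vt^kY(\lam)\|_{\Hg_2}\le C\lam^\delta$ for $k=0,1,2$. Expanding $|x-y|^2$
and using $Qv=0$, we find
\[
QXQ=-Z,\qquad
Z:=\frac1{4\pi}(\ph_1\otimes\ph_1+\ph_2\otimes\ph_2)=S_1ZS_1 .
\]
Thus $X=-Z+PX+QXP$. Since $\Lambda P=\lam P$ and $b^2\log\lam=-1$, we obtain
\begin{align*}
A(\lam)={}&\tfrac i8\|V\|_1P+Z+S_0T_0S_0\\
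&-cb^2Z+\lam(\log\lam+c)(PX\Lambda+\Lambda QXP)\\
&+(\lam P+bS_1)T_0\Lambda+S_0T_0(\lam P+bS_1)\\
&+\Lambda Y(\lam)\Lambda .
\end{align*}
The first line is constant. The second and third lines are linear combinations
of fixed operators of finite rank. Their coefficients are $b$, $b^2$, or $\lam$
times a polynomial in $\lam$, $b$ and $\log\lam$. These coefficients vanish as
$\lam\to0$, and their first two $\vt$-derivatives are $O(b^3)$. The last line
and its first two $\vt$-derivatives are $O(\lam^\delta)$ in $\Hg_2$. Hence $A$
is tame and
\[
A(0)=\tfrac i8\|V\|_1P+Z+S_0T_0S_0 .
\]

This operator is diagonal with respect to $1=P+S_1+S_0$, and each of its three
blocks is injective. Indeed, $V\ne0$, $Z$ is positive definite on the span of
$\ph_1$ and $\ph_2$, and Lemma~\ref{lm:zero} applies to the third block. Since
$A(0)-U=A(0)-A(\infty)$ is compact, $A(0)$ is invertible. For $0<\lam<\infty$,
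$A(\lam)$ is invertible by Lemma~\ref{lm:invert}, and so is $A(\infty)=U$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{th:main}}

We have $\Lambda=E\Lambda_1=\Lambda_1E$, where
\[
\Lambda_1(\lam)=\lam^{-1}a(\lam)P+b(\lam)S_1+S_0 .
\]
The coefficient of $P$ equals $1$ for $\lam\le\frac12$ and $\lam^{-1}$ for
$\lam\ge1$. Hence $\Lambda_1$ is tame and $\Lambda_1(\infty)=Q$.
By Proposition~\ref{prop:A} and Lemma~\ref{lm:tame},
$B=\Lambda_1A^{-1}\Lambda_1$ is tame. Its limit $B(\infty)=QUQ$ differs from
$U$ by an operator of finite rank. Finally,
\[
\Mg^{-1}=\Lambda A^{-1}\Lambda=EBE ,
\]
which is \eqref{eq:factor}. Proposition~\ref{prop:GPR} shows that $\Mg^{-1}$
is a GPR. By Proposition~\ref{prop:stat}, $W_-=1-\Omega(\Mg^{-1})$ is a GOP,
and then so is $W_+$. \qed

\end{document}
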